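\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\def\hat{\widehat}
\def\tilde{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\bm{X}}
\newcommand{\OP}{\mathcal{O}_P}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{Sharp Sparsity Conditions for Robust Inference\\ in High Dimensional Cox Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much sparsity is needed for root-$n$ inference on one coefficient of a Cox working model that may be misspecified. Let $s_0$ be the sparsity of the pseudo-true parameter and $s_j$ that of the relevant row of the inverse Hessian. Kong et al.\ (2018) obtained asymptotic normality when $s_0=o(\sqrt n/\log p)$ and $s_j=o(\{\sqrt n/\log p\}^{2/3})$. Under the same regularity conditions, we construct an estimator with the same limit law when the second requirement is weakened to
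$s_0^{1/3}s_j(\log p)^{7/6}=o(n)$.
For $p\ge n^{2+\gamma}$ both conditions are sharp: root-$n$ estimation is possible if and only if they hold with $\mathcal O$ in place of $o$. This follows from matching upper and lower bounds on the minimax rate. The product condition is caused by misspecification, and it disappears when the score covariance is dominated by the Hessian.

\medskip\noindent\textbf{Keywords:} Cox regression, debiased Lasso, minimax rate, mirror descent, misspecification
\end{abstract}

\section{Introduction}

The proportional hazards model of Cox (1972) is often fitted as a working model. When it is wrong, the partial likelihood estimator still converges to a pseudo-true parameter, and Lin and Wei (1989) showed how to make inference on that parameter with a sandwich variance. Kong, Yu, Zhang and Cheng (2018) extended this theory to $p>n$ covariates by de-sparsifying the Lasso, in the manner of Zhang and Zhang (2014) and van de Geer et al.\ (2014). Their main theorem assumes
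\begin{equation}\label{old}
s_0=o(\sqrt n/\log p),\qquad s_j=o(\{\sqrt n/\log p\}^{2/3}).
\end{equation}
Here $s_0$ counts the non-zero pseudo-true coefficients, and $s_j$ counts the off-diagonal non-zeros in the $j$-th row of the inverse Hessian. The second condition allows at most about $n^{1/3}$ such entries.

In a correctly specified linear model, no condition on $s_j$ is needed (Javanmard and Montanari, 2014), so one may hope to remove it here too. We show that this is impossible, and we identify its exact replacement. Our estimator has the Lin--Wei influence function under
\begin{equation}\label{new}
s_0=o(\sqrt n/\log p),\qquad s_0^{1/3}s_j(\log p)^{7/6}=o(n).
\end{equation}
Thus $s_j$ may be as large as $(n/\log p)^{5/6}$ over the whole range of $s_0$, and nearly linear in $n$ when $s_0$ is bounded. For $p\ge n^{2+\gamma}$ and $2\le s_0=\mathcal O(\sqrt n/\log p)$, we prove that the minimax rate is
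\begin{equation}\label{rate}
\frac1{\sqrt n}\left[1+\min\Big(1,\frac{s_j\log p}{n}\Big)\min\big\{\kappa^{1/2},(s_0^2\log p)^{1/6}\big\}\right].
\end{equation}
The number $\kappa\in[1,\infty]$ bounds the score covariance relative to the Hessian. A correct model has $\kappa=1$, whereas the assumptions of Kong et al.\ (2018) leave $\kappa$ unrestricted.

The upper bound rests on two devices. The first is a pair of coupled online recursions for the debiasing direction. One keeps a nearly bounded linear predictor, and the other removes the remaining imbalance at a controlled cost in variance. The second is a refit of the Lasso against a recursively generated family of estimating equations. It controls the nonlinear remainder with no moment assumption on linear combinations of the covariates.

For correctly specified Cox models, related inference procedures are given by Fang et al.\ (2017), Yu et al.\ (2021) and Fan et al.\ (2026). Xia et al.\ (2023) allow a dense inverse information matrix, but take $p$ much smaller than $n$. Under misspecification, B\"uhlmann and van de Geer (2015) treat linear models with $s_0,s_j=o(\sqrt n/\log p)$. For one coefficient of a misspecified generalized linear model, the conditions of Liang and Tan (2025) include $s_0s_j^{1/2}\log p=o(\sqrt n)$. The barrier $s_0\log p/n$ was found for linear models by Cai and Guo (2017), whose mixture method we use. We are not aware of an earlier result containing the product term in (\ref{rate}).

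\section{Robust de-sparsified estimator}\label{sec:est}

We observe $n$ independent copies of $Z=(Y,\Delta,\X)$, consisting of a follow-up time, a failure indicator and covariates $\X=(X_1,\dots,X_p)^T$. The working hazard is a baseline hazard times $\exp(\X^T\beta)$. Put
\[
F(t)=P(Y\le t,\Delta=1),\quad \mu_k(t;\beta)=\E\{1(Y\ge t)\X^{\otimes k}e^{\X^T\beta}\},\quad \bar x(t;\beta)=\frac{\mu_1(t;\beta)}{\mu_0(t;\beta)},
\]
and define the population gradient and the Lin--Wei residual by
\begin{align*}
\Psi(\beta)&=\int\bar x(t;\beta)\,dF(t)-\E(\Delta\X),\\
v(\beta)&=\Delta\{\X-\bar x(Y;\beta)\}-\int\frac{1(Y\ge t)e^{\X^T\beta}}{\mu_0(t;\beta)}\{\X-\bar x(t;\beta)\}\,dF(t).
\end{align*}
On a subsample, let $l(\beta)$ be the negative log partial likelihood divided by the subsample size. Its gradient $\dot l$ is the empirical version of $\Psi$. Let $\hat v_i(\beta)$ be the residual of observation $i$ with $F$ and $\mu_k$ replaced by their empirical versions.

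Take $n$ even and split the data in half. The first half supplies the vectors $\hat\beta$ and $\hat m$ constructed below. On the second half compute
\[
\hat b_j^{(1)}=\hat\beta_j-\hat m^T\dot l(\hat\beta),\qquad (\hat\sigma_j^{(1)})^2=\frac2n\sum_i\{\hat m^T\hat v_i(\hat\beta)\}^2 .
\]
Exchange the halves and average, as in Chernozhukov et al.\ (2018), to obtain $\hat b_j$ and $\hat\sigma_j^2$.

The tuning uses the bounds $K,s_0,s_j,\kappa$ of Section~\ref{sec:asymp}; the value $\kappa=\infty$ is always allowed. Set
\begin{gather*}
L=\log(np),\qquad \lambda=\sqrt{L/n},\qquad \rho=\min(1,s_j\lambda^2),\qquad \vartheta=\min\{\kappa^{1/2},(s_0^2L)^{1/6}\},\\
r=\min(1,\rho+\sqrt{s_0}\lambda),\qquad
\epsilon=\begin{cases}\lambda&\text{if }\vartheta^2=\kappa,\\ \max(\lambda,r\vartheta^{-2})&\text{otherwise.}\end{cases}
\end{gather*}
A small constant $\eta$ and large constants $A_1,\dots,A_4$ are chosen in this order, depending only on $K$.

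We repeatedly use mirror descent (Nemirovski and Yudin, 1983) in the following form. Let $\Phi(G)=\|G\|_L^2/2$, where $\|\cdot\|_L$ is the $\ell_L$ norm. A \emph{run} with start $z_1$, step $a$ and increments $g_t$ is the recursion
\begin{equation}\label{run}
G_t=g_1+\dots+g_t,\qquad z_{t+1}=z_1+(a/L)\nabla\Phi(G_t).
\end{equation}
The output of a run of length $N$ is $N^{-1}\sum_{t\le N}z_t$.

Take five disjoint parts of the first half, each consisting of $M=\lfloor n/30\rfloor$ triples $(Z,Z',Z'')$. Each increment of a run uses a new triple.

\medskip\noindent\emph{Step 1 (Lasso).} On part 1, let $\tilde\beta$ minimize $l(\beta)+A_1\lambda\|\beta\|_1$, and let $\tilde\mu_0$ be the empirical version of $\mu_0$. Put $R=A_2s_0\lambda$ and $\cB=\{\beta:\|\beta-\tilde\beta\|_1\le R\}$. For a triple, write $D=\X'-\X''$ and
\[
w(\beta,\beta')=\frac{\Delta1(Y'\wedge Y''\ge Y)}{2\mu_0(Y;\beta)\mu_0(Y;\beta')}\int_0^1 e^{\X'^T\{y\beta+(1-y)\beta'\}+\X''^T\{(1-y)\beta+y\beta'\}}\,dy .
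\]
Define $\tilde w$ in the same way with $\tilde\mu_0$ in place of $\mu_0$, and let $\omega=\tilde w(\tilde\beta,\tilde\beta)$. Ratios of these weights are set to one when the indicator vanishes. If $\tilde\mu_0$ vanishes at an observed time, return $\hat\beta=\hat m=0$.

\medskip\noindent\emph{Step 2 (initial direction).} Skip this step if $r=1$. Otherwise put $k=s_j+1$ and apply a multistage scheme, as in Juditsky et al.\ (2020), starting from zero. Stage $i=0,1,\dots$ is a run of length $\lceil A_3kL2^i\rceil$, with step $\eta2^{-i}$ and increments $e_j-\omega DD^Tz_t$. The next stage starts from its output with all but the $k$ largest entries in absolute value set to zero. Perform as many stages as part 2 allows, and call the last thresholded vector $m^0$.

\medskip\noindent\emph{Step 3 (balancing).} Let $\varphi(y)=\operatorname{sign}(y)(|y|-K)_+$. On part 3, perform two runs simultaneously on the same triples. The run $m_t$ has start $m^0$ and step $\eta$. The run $u_t$ has start $0$ and step $\eta_u=\eta(r\lambda/\epsilon)^2$. Their increments are
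\begin{align*}
g_t^m&=\omega DD^Tu_t-D\varphi(D^Tm_t)+r(e_j-\omega DD^Tm_t),\\
g_t^u&=e_j-\omega DD^T(m_t+u_t).
\end{align*}
If $r=1$, fix $m_t=0$ instead. Denote the outputs by $\bar m$ and $\bar u$, and put $\hat m=\bar m+\bar u$. This step targets a population version of the balancing constraint of Javanmard and Montanari (2014). Its two-player form is related to the adversarial estimator of Chernozhukov et al.\ (2021).

\medskip\noindent\emph{Step 4 (refitting).} With $h=(\beta-\tilde\beta,\beta'-\tilde\beta)\in\mathbb R^{2p}$, write the Taylor series
\begin{equation}\label{series}
\tilde w(\beta,\beta')/\omega=1+\sum_{k\ge1}\ \sum_{\iota\in\{1,\dots,2p\}^k}h_{\iota_1}\cdots h_{\iota_k}\,\phi_\iota ,
\end{equation}
with coefficients symmetric in $\iota$. Each $\phi_\iota$ is a known function of the triple. A \emph{node} $\nu$ is a non-empty finite sequence of such words $\iota$, and its degree $|\nu|$ is their total length. Define functions $f_\nu$ and vectors $u_\nu$ recursively by
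\[
f_\circ=\varphi(D^T\bar m)+D^T\bar u,\qquad f_{(\iota)}=\phi_\iota f_\circ,\qquad f_{(\nu,\iota)}=\phi_\iota D^Tu_\nu .
\]
The vector $u_\nu$ is defined only when $d=|\nu|$ satisfies $2^d\lambda\le1$. It is the output of a run with start $0$, step $\eta2^{-d-2}(s_0\lambda/\vartheta)^2$ and increments $\omega D(f_\nu-D^Tz_t)$. All nodes of degree $d$ share $M_d=\lfloor2^{-d}M\rfloor$ triples of part 4, and different degrees use disjoint triples.

Finally, let $\hat\Psi(\beta)$ be the average over part 5 of
$\Delta1(Y'\ge Y)e^{\X'^T\beta}(\X'-\X)/\tilde\mu_0(Y;\beta)$, and take
\begin{equation}\label{refit}
\hat\beta\in\arg\min_{\beta\in\cB}\ \max\Big\{\|\hat\Psi(\beta)\|_\infty,\ \max_\nu\frac{|u_\nu^T\hat\Psi(\beta)|}{A_4^{|\nu|}r\vartheta}\Big\}.
\end{equation}
This is a variant of the Dantzig selector (Cand\`es and Tao, 2007) with additional equations.

\section{Theoretical properties}

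\subsection{Pseudo-true Parameter}

The target $\beta_0$ solves $\Psi(\beta_0)=0$. Write
\[
\Sigma=\dot\Psi(\beta_0),\qquad \Theta_j=\Sigma^{-1}e_j,\qquad V=\E\{v(\beta_0)^{\otimes2}\},\qquad\sigma_j^2=\Theta_j^TV\Theta_j .
\]
Since $\Psi$ is the gradient of a convex function, the solution is unique when $\Sigma$ is positive definite. If the working model is correct, then $V=\Sigma$. Otherwise $V$ can be much larger than $\Sigma$.

\begin{example}\label{ex}
Suppose a small fraction $\alpha$ of the population fails before everyone else. Consider one covariate, equal to $\pm1$ in this group and to $\pm\alpha$ outside it, with an independent symmetric sign. Then $\beta_0=0$. The early group belongs to the risk sets of only a fraction of order $\alpha$ of the failures, so $\Sigma\asymp\alpha^2$. Its own failures give $V\asymp\alpha$. In high dimension such a variable can be the average of many covariates, and then an eigenvalue lower bound on $\Sigma$ does not exclude it.
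\end{example}

\subsection{Asymptotic Distribution}\label{sec:asymp}

Fix $K\ge1$. The quantities $p$, $j$, $s_0\ge1$, $s_j\ge0$ and $\kappa\in[1,\infty]$ may depend on $n$.

\begin{assumption}\label{a1} $\|\X\|_\infty\le K$ almost surely.\end{assumption}
\begin{assumption} $|\X^T\beta_0|\le K$ almost surely.\end{assumption}
\begin{assumption}\label{a3} $|(\X'-\X'')^T\Theta_j|\le K$ almost surely, for independent copies $\X',\X''$ of $\X$.\end{assumption}
\begin{assumption} The smallest eigenvalue of $\Sigma$ is at least $1/K$.\end{assumption}
\begin{assumption}\label{a5} $Y\le\tau$ almost surely for some finite $\tau$, and $P(Y\ge\tau)\ge1/K$.\end{assumption}
\begin{assumption}\label{a6} $\|\beta_0\|_0\le s_0$, $\|\Theta_j\|_0\le s_j+1$ and $V\preceq\kappa\Sigma$.\end{assumption}

Assumptions \ref{a1}--\ref{a5} are the population forms of Assumptions 1--5 of Kong et al.\ (2018), with the third imposed only for the coordinate under study. Let $\cP=\cP(s_0,s_j,\kappa)$ be the class of laws satisfying Assumptions \ref{a1}--\ref{a6}. Taking $\kappa=\infty$ removes the restriction on $V$ and gives the setting of that paper. By convention, $s_j=\infty$ removes both the sparsity of $\Theta_j$ and Assumption~\ref{a3}. All stochastic orders are uniform over $\cP$.

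For a positive semidefinite matrix $A$, write $\|m\|_A^2=m^TAm$. Let $\|m\|_*^2=m^T(\Sigma+V)m$ and $H=\E(\omega DD^T)$. In such expectations the triple is new and all fitted quantities are held fixed. Constants $C,c>0$ depend only on $K$. Lemmas \ref{l:lasso}--\ref{l:score} assume that the law is in $\cP$, that $n$ is large and that
\begin{equation}\label{standing}
s_0L=\mathcal O(\sqrt n),\qquad\text{so that}\qquad R=\mathcal O(L^{-1/2})\to0 .
\end{equation}

The first lemma gives the Lasso rates. The second bounds the variance inflation seen in Example~\ref{ex}.

\begin{lemma}\label{l:lasso}
With probability $1-\mathcal O(1/n)$, we have $\beta_0\in\cB$, $\|\tilde\beta-\beta_0\|_\Sigma\le C\sqrt{s_0}\lambda$, and
$|\tilde\mu_0(t;\beta)/\mu_0(t;\beta)-1|\le C\lambda$ for all $t\le\tau$ and $\|\beta-\beta_0\|_1\le1$.
\end{lemma}

\begin{lemma}\label{l:norm}
Let $S(m)=\E[\Delta\{m^T\X-m^T\bar x(Y;\beta_0)\}^2]$. Then $\|m\|_*^2\asymp\|m\|_\Sigma^2+S(m)$, and for every $B\ge0$,
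\[
\|m\|_*^2\le C\{\|m\|_\Sigma^2+B\|m\|_\Sigma+\E(|D^Tm|-B)_+^2\}.
\]
In particular, $\|m\|_*^2\le C\min(\kappa\|m\|_\Sigma^2,\ \|m\|_1\|m\|_\Sigma)$.
\end{lemma}

The next two lemmas carry the main work. In Lemma~\ref{l:dir}, the correction $\bar u$ has size $r$, although $\Theta_j$ is estimated only to accuracy $r^{1/2}$. This is why $\rho$, rather than $\rho^{1/2}$, appears in the final rate.

\begin{lemma}\label{l:dir}
We have
\[
\|H\hat m-e_j\|_\infty=\OP(\epsilon),\quad\|\bar u\|_\Sigma=\OP(r),\quad\|\bar u\|_1=\OP(r^2/\epsilon),\quad\|\bar u\|_*=\OP(r\vartheta).
\]
If $r<1$, then also $\|\bar m-\Theta_j\|_1=\OP(r/\lambda)$, $\E\varphi(D^T\bar m)^2=\OP(r^2)$ and $\|\bar m-\Theta_j\|_*=\OP(r^{1/4})$.
\end{lemma}

\begin{lemma}\label{l:bias}
We have $\hat\beta_j-\beta_{0j}-\hat m^T\Psi(\hat\beta)=\OP(s_0\lambda\epsilon+s_0\lambda^2r\vartheta)$. If Step 4 is replaced by $\hat\beta=\tilde\beta$, the bound becomes $\OP(s_0\lambda\epsilon+s_0^{3/2}\lambda^2r)$.
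\end{lemma}

The last lemma is a uniform form of the expansion of Lin and Wei (1989).

\begin{lemma}\label{l:score}
Let $m$ and $\beta$ be non-random, with $\|\beta-\beta_0\|_1\le1$. On a sample of size $N=n/2$, both
\[
\sqrt N\,m^T\Big\{\dot l(\beta)-\Psi(\beta)+\frac1N\sum_iv_i(\beta_0)\Big\}
\quad\text{and}\quad
\Big[\frac1N\sum_i\{m^T\hat v_i(\beta)-m^Tv_i(\beta_0)\}^2\Big]^{1/2}
\]
are $\OP(\|m\|_1/\sqrt n+\|\beta-\beta_0\|_1\|m\|_\Sigma)$, with tail bounds not depending on $m$ or $\beta$.
\end{lemma}

These lemmas yield the main result.

\begin{theorem}\label{t:normal}
If $s_0L=o(\sqrt n)$ and $\rho\vartheta\to0$, then uniformly over $\cP$,
\[
\sqrt n(\hat b_j-\beta_{0j})=\frac1{\sqrt n}\sum_{i=1}^n\Theta_j^Tv_i(\beta_0)+o_P(1),\qquad\hat\sigma_j^2=\sigma_j^2+o_P(1).
\]
If $\sigma_j$ is bounded away from zero, then $\sqrt n(\hat b_j-\beta_{0j})/\hat\sigma_j$ converges weakly to $\mathcal N(0,1)$. When $\rho\sqrt{s_0}=\mathcal O(1)$ as well, the same conclusions hold without Step 4.
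\end{theorem}

For $\kappa=\infty$ and $s_0,s_j\le p$, the two conditions are equivalent to (\ref{new}). Indeed, both versions hold if $p\le n^{1/4}$, and $L\asymp\log p$ otherwise. Under (\ref{old}) we have $\rho\vartheta\to0$ and $\rho\sqrt{s_0}\to0$. Hence that range is covered by the Lasso followed by a single pass over the data.

\begin{theorem}\label{t:rate}
If $s_0L=\mathcal O(\sqrt n)$, then for all $s_j\le\infty$ and $\kappa\le\infty$, uniformly over $\cP$,
\[
\hat b_j-\beta_{0j}=\OP\{(1+\rho\vartheta)/\sqrt n\}.
\]
\end{theorem}

Uniformity gives honest confidence intervals with length of the same order. For bounded $\kappa$, normal inference needs no assumption on $\Theta_j$.

\begin{corollary}\label{c:dense}
Let $s_j=\infty$, $\kappa=\mathcal O(1)$, $s_0L=o(\sqrt n)$ and $V\succeq\Sigma/K$. Then $\hat\sigma_j^{(1)}=\OP(1)$, and $\sqrt{n/2}\,(\hat b_j^{(1)}-\beta_{0j})/\hat\sigma_j^{(1)}$ converges weakly to $\mathcal N(0,1)$.
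\end{corollary}

By Lemma~\ref{l:norm} with $B=0$, one may take $\kappa=\mathcal O(1)$ whenever the covariance matrix of $\X$ has bounded eigenvalues, whether or not the working model is correct.

\subsection{Minimax Optimality}

\begin{theorem}\label{t:lower}
Let $K$ exceed a large absolute constant and fix $\gamma>0$. Suppose that $2\le s_0\le\sqrt{n/L}$ and $p\ge n^\gamma\max\{s_0,\min(s_j,n)\}^2$. There is $c_\gamma>0$ such that, for large $n$, every estimator $\check b$ satisfies
\[
\sup_{P\in\cP}P\Big\{|\check b-\beta_{0j}|\ge c_\gamma\Big(\frac{1+\rho\vartheta}{\sqrt n}+\frac{s_0L}n\Big)\Big\}\ge\frac13 .
\]
\end{theorem}

Theorems \ref{t:rate} and \ref{t:lower} establish (\ref{rate}). They also show that (\ref{new}) cannot be improved.

\begin{corollary}\label{c:iff}
Let $K$ be large, $\kappa=\infty$, $s_0\ge2$, $p\ge n^{2+\gamma}$ and $\log p=o(n)$. An estimator of $\beta_{0j}$ that is root-$n$ consistent uniformly over $\cP$ exists if and only if
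\[
s_0\log p=\mathcal O(\sqrt n)\qquad\text{and}\qquad s_0^{1/3}s_j(\log p)^{7/6}=\mathcal O(n).
\]
\end{corollary}

In particular, Assumptions \ref{a1}--\ref{a5} with no restriction on $s_j$ do not permit root-$n$ inference even when $s_0=2$.

These results have several limits. They concern the estimator of Section~\ref{sec:est}, whose tuning uses bounds on the sparsities, and not the nodewise Lasso estimator. Step 4 involves $p^{\mathcal O(\log n)}$ equations, and we do not claim that it can be computed in polynomial time. We do not determine the exact rate when $s_0\log p\gg\sqrt n$, or for values of $p$ excluded from Theorem~\ref{t:lower}.

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Notations}

Let $Q_t$ be the law of $\X$ under the weight $1(Y\ge t)e^{\X^T\beta_0}/\mu_0(t;\beta_0)$, with expectation $\E_t$. Write $\X^c=\X-\bar x(t;\beta_0)$, so that $\|m\|_\Sigma^2=\int\E_t(m^T\X^c)^2dF(t)$. For $t\le\tau$ and $\|\beta-\beta_0\|_1\le1$, both $e^{\X^T\beta}$ and $\mu_0(t;\beta)$ lie in $[c,C]$. Also $\|m\|_2\le C\|m\|_\Sigma$ and $\|\Theta_j\|_\Sigma\le C$.

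For functions of a triple, put $\langle f,g\rangle=\E(\omega fg)$ and $\|f\|_\omega^2=\langle f,f\rangle$. The technical lemmas and the proofs of Lemmas \ref{l:dir} and \ref{l:bias} are conditional on part 1, on the event of Lemma~\ref{l:lasso}.

We use Freedman's (1975) inequality in the following form. If a martingale has increments bounded by $b$, then the probability that its final absolute value exceeds $\sqrt{2vx}+bx$ while its predictable variation is at most $v$ does not exceed $2e^{-x}$. For independent increments this is Bernstein's inequality.

\subsection{Technical Lemmas}

\begin{lemma}\label{l:w}
We have $0\le\omega\le C$ and $c\Sigma\preceq H\preceq C\Sigma$. For $\beta,\beta'\in\cB$, we have $c\le w(\beta,\beta')/\omega\le C$ and
\begin{gather}
\Psi(\beta)-\Psi(\beta')=\E\{w(\beta,\beta')DD^T\}(\beta-\beta'),\label{secant}\\
\|w(\beta,\beta_0)/\omega-1\|_\omega\le C(\|\beta-\beta_0\|_\Sigma+\sqrt{s_0}\lambda).\label{wclose}
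\end{gather}
Under Assumption~\ref{a3}, for all $x\in\mathbb R^p$,
\begin{equation}\label{near}
|x^T(H\Theta_j-e_j)|\le C\sqrt{s_0}\lambda\|x\|_H .
\end{equation}
The coefficients of order $k$ in (\ref{series}) are bounded by $C^k$. Those in the corresponding expansion of $e^{\X'^T\beta}/\tilde\mu_0(Y;\beta)$ about $\tilde\beta$ are bounded by $C^{k+1}$. Both series converge uniformly for $\beta,\beta'\in\cB$.
\end{lemma}

\begin{proof}
Symmetry in $Z'$ and $Z''$ gives
\[
\bar x(t;\beta)-\bar x(t;\beta')=\frac{\E\{1(Y'\wedge Y''\ge t)D(e^{\X'^T\beta+\X''^T\beta'}-e^{\X'^T\beta'+\X''^T\beta})\}}{2\mu_0(t;\beta)\mu_0(t;\beta')}.
\]
The two exponents differ by $D^T(\beta-\beta')$. Integrating along the segment between them, and then over $F$, proves (\ref{secant}). In particular $\Sigma=\E(w_0DD^T)$, where $w_0=w(\beta_0,\beta_0)$.

The ratio $w(\beta,\beta')/w_0$ lies in $[c,C]$. It is unchanged when all covariates are centered at $\bar x(t;\beta_0)$ with $t=Y$. As all exponents are bounded,
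\[
|w(\beta,\beta')/w_0-1|\le C\sum_{\delta\in\{\beta-\beta_0,\,\beta'-\beta_0\}}\big(|\delta^T\X'^c|+|\delta^T\X''^c|+\E_t|\delta^T\X^c|\big).
\]
Under the weight $2w_0$, the vector $(Y,\X',\X'')$ has measure $dF(t)\,Q_t\otimes Q_t$. The $L_2(w_0)$ norm of the left side is therefore at most $C(\|\beta-\beta_0\|_\Sigma+\|\beta'-\beta_0\|_\Sigma)$. By Lemma~\ref{l:lasso}, $|\omega/w(\tilde\beta,\tilde\beta)-1|\le C\lambda$. This proves (\ref{wclose}) and the comparisons of weights. For (\ref{near}), write the left side as $|\E\{(\omega-w_0)(D^Tx)(D^T\Theta_j)\}|$, and use Cauchy--Schwarz and (\ref{wclose}) at $\beta_0$.

Say that $\sum a_kz^k$ majorizes a series indexed by words if every coefficient of order $k$ is at most $a_k$ in absolute value. Majorants are preserved by averaging and symmetrizing, and they multiply under products. If $\|y\|_\infty\le K$, then $e^{Kz}$ majorizes $e^{y^Th}$. It therefore majorizes $\tilde\mu_0(t;\beta)/\tilde\mu_0(t;\tilde\beta)$, and the geometric series shows that $(2-e^{Kz})^{-1}$ majorizes the reciprocal. Up to a bounded factor, both expansions are thus majorized by $e^{Kz}(2-e^{Kz})^{-2}$. This function is analytic near zero, and $R\to0$.
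\end{proof}

\begin{lemma}\label{l:md}
Every run (\ref{run}) satisfies $\|z_{t+1}-z_1\|_1\le(ea/L)\|G_t\|_L$ and, for all $z$,
\begin{equation}\label{md}
\frac a{4L}\|G_t\|_L^2+\sum_{i\le t}g_i^T(z-z_i)\le\frac La\|z-z_1\|_1^2+4a\sum_{i\le t}\|g_i\|_\infty^2 .
\end{equation}
Martingale differences $d_i\in\mathbb R^p$ satisfy $\E\|\sum d_i\|_\infty^2\le e^2L\sum\E\|d_i\|_\infty^2$.
\end{lemma}

\begin{proof}
For $L\ge2$ we have the standard inequality $\Phi(G+g)\le\Phi(G)+g^T\nabla\Phi(G)+(L-1)\|g\|_L^2/2$; see D\"umbgen et al.\ (2010). Since $p^{1/L}\le e$, we also have $\|g\|_L\le e\|g\|_\infty$ and $\|\nabla\Phi(G)\|_1\le e\|G\|_L$. The first and last assertions follow. Summing the inequality along the run gives
\[
\frac a{2L}\|G_t\|_L^2\le\sum_{i\le t}g_i^T(z_i-z_1)+4a\sum_{i\le t}\|g_i\|_\infty^2 .
\]
Combine this with $G_t^T(z-z_1)\le a\|G_t\|_L^2/(4L)+L\|z-z_1\|_1^2/a$.
\end{proof}

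\begin{lemma}\label{l:reg}
Let $x\ge L$, $\ell=\sqrt{x/N}$ and $\epsilon'\ge\ell$. Let $f$ be a fixed function with $\|f\|_\omega\le\sigma$ and $|f|\le\sigma/\ell$. Let $u$ be the output of a run of length $N$ with start $0$, step $a=\eta L/(N\epsilon'^2)$ and increments $\omega D(f-D^Tz_t)$. With probability at least $1-4pe^{-x}$,
\[
\|u\|_H\le C\sigma,\qquad\|u\|_1\le C\sigma/\epsilon',\qquad\|\E\{\omega D(f-D^Tu)\}\|_\infty\le C\sigma\epsilon' .
\]
\end{lemma}

\begin{proof}
Put $y_i=D_i^Tz_i$. Then $-g_i^Tz_i\ge\omega_i(y_i^2-f_i^2)/2$. Since $a\le\eta$ is small, $4a\|g_i\|_\infty^2\le\omega_i(y_i^2+f_i^2)/4$. Thus (\ref{md}) with $z=0$ gives, for every $t\le N$,
\[
\frac aL\|G_t\|_L^2+\sum_{i\le t}\omega_iy_i^2\le3\sum_{i\le N}\omega_if_i^2 .
\]
By the one-sided Bernstein inequality, the right side is at most $CN\sigma^2$ with probability $1-e^{-x}$. On this event $\|G_t\|_L\le CN\sigma\epsilon'$ and $\|z_t\|_1\le C\sigma/\epsilon'$ for all $t$.

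In the rest of the proof, replace $z_t$ by zero whenever it violates the last bound. The replacement is predictable and changes nothing on the event just described. Now $0\le\omega_ty_t^2\le b:=C\sigma^2/\ell^2$. Any variable $\zeta\in[0,b]$ satisfies $\E e^{-\zeta/b}\le e^{-\E\zeta/(2b)}$. The resulting exponential supermartingale shows that, with probability $1-e^{-x}$,
\[
\sum_t\|z_t\|_H^2\le2\sum_t\omega_ty_t^2+2bx .
\]
On both events this is at most $CN\sigma^2$. Apply Freedman's inequality to each coordinate of the centered increments, with variation bound $CN\sigma^2$ and increment bound $C\sigma/\ell$. Outside a further event of probability $2pe^{-x}$,
\[
\|G_N-N\E\{\omega D(f-D^Tu)\}\|_\infty\le CN\sigma\ell .
\]
The three assertions follow from these bounds and convexity.
\end{proof}

\begin{lemma}\label{l:unif}
For fixed $u$ and $x\ge L$, with probability at least $1-4e^{-x}$,
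\[
\sup_{\beta\in\cB}|u^T\{\hat\Psi(\beta)-\Psi(\beta)\}|\le C(\|u\|_*\sqrt{x/n}+\|u\|_1x/n).
\]
\end{lemma}

\begin{proof}
Let $\zeta=\Delta1(Y'\ge Y)u^T(\X'-\X)$. Then $|\zeta|\le C\|u\|_1$. Centering both covariates at $\bar x(Y;\beta_0)$ gives $\E\zeta^2\le C\{\|u\|_\Sigma^2+S(u)\}\le C\|u\|_*^2$, by Lemma~\ref{l:norm}. With $\mu_0$ in place of $\tilde\mu_0$, the statistic $\hat\Psi(\beta)$ would be unbiased for $\Psi(\beta)$. The bias of $u^T\hat\Psi(\beta)$ is therefore at most $C\lambda\|u\|_*$.

Expand $e^{\X'^T\beta}/\tilde\mu_0(Y;\beta)$ as in Lemma~\ref{l:w}. Apply Bernstein's inequality at level $(2k+1)x$ to $\zeta$ times each of the $p^k$ coefficients of order $k\ge0$. The failure probabilities sum to at most $4e^{-x}$. The monomials of order $k$ have absolute sum at most $R^k$ on $\cB$, and $\sum_k(2k+1)(CR)^k$ is bounded.
\end{proof}

\subsection{Proof of Lemma \ref{l:lasso}}

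\begin{proof}
We follow the usual Lasso argument; compare Huang et al.\ (2013) and Kong and Nan (2014). Let $|f|\le1$ and $x\ge1$. With probability $1-e^{-x}$, the empirical mean of $1(Y\ge t)f(\X)$ is within $C\sqrt{x/n}$ of its expectation for all $t$. To see this, symmetrize, order the observations by $Y$, and apply Doob's maximal inequality and then the bounded differences inequality.

Apply this bound to $e^{\X^T\beta_0}X_{l_1}\cdots X_{l_k}/(e^KK^k)$ with $x=2(k+1)L$, for all $k\ge0$ and all indices. The total failure probability is $\mathcal O(1/n)$. Summing the exponential series gives the assertion about $\tilde\mu_0$. The cases $k\le2$, with Hoeffding's inequality for the averages over failures, give
\[
\|\dot l(\beta_0)\|_\infty\le A_1\lambda/2,\qquad\max_{l,l'}|\{\ddot l(\beta_0)-\Sigma\}_{ll'}|\le C\lambda .
\]

Let $\delta=(\tilde\beta-\beta_0)/\max(1,\|\tilde\beta-\beta_0\|_1)$. By convexity, the penalized criterion at $\beta_0+\delta$ is no larger than at $\beta_0$. On this segment the risk-set weights change by bounded factors, so $\ddot l\succeq c\,\ddot l(\beta_0)$. With $S_0$ the support of $\beta_0$, we obtain
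\[
c\,\delta^T\ddot l(\beta_0)\delta+A_1\lambda\|\delta\|_1/2\le2A_1\lambda\|\delta_{S_0}\|_1 .
\]
Hence $\|\delta\|_1\le C\sqrt{s_0}\|\delta\|_\Sigma$. Since $s_0\lambda\to0$, it follows that $\delta^T\ddot l(\beta_0)\delta\ge\|\delta\|_\Sigma^2/2$. Thus $\|\delta\|_\Sigma\le C\sqrt{s_0}\lambda$ and $\|\delta\|_1\le R<1$, so $\delta=\tilde\beta-\beta_0$.
\end{proof}

\subsection{Proof of Lemma \ref{l:norm}}

\begin{proof}
By Cauchy--Schwarz, the integral term of $m^Tv(\beta_0)$ has second moment at most $C\|m\|_\Sigma^2$. This proves the equivalence of norms.

Let $f=m^T\{\X-\bar x(\tau;\beta_0)\}$. Since $Q_\tau\le CQ_t$,
\[
\{m^T\bar x(t;\beta_0)-m^T\bar x(\tau;\beta_0)\}^2\le C\,\E_t(m^T\X^c)^2 .
\]
Consequently $S(m)\le2\E(\Delta f^2)+C\|m\|_\Sigma^2$, and
\[
\E\{F(Y)f^2\}=\int\E\{1(Y\ge t)f^2\}\,dF(t)\le C\|m\|_\Sigma^2 .
\]
For $\alpha>0$ we have $P\{\Delta=1,F(Y)\le\alpha\}\le\alpha$. Splitting according to whether $F(Y)\le\alpha$ gives
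\[
\E(\Delta f^2)\le2B^2\alpha+2\E(|f|-B)_+^2+C\|m\|_\Sigma^2/\alpha .
\]
The law $Q_\tau$ has bounded density with respect to the law of $\X$. Jensen's inequality therefore gives $\E(|f|-B)_+^2\le C\,\E(|D^Tm|-B)_+^2$. Now optimize over $\alpha$. For the last assertion, use $B=2K\|m\|_1$ and Assumption~\ref{a6}.
\end{proof}

\subsection{Proof of Lemma \ref{l:dir}}

\begin{proof}
Write $\mathbf E$ for expectation over parts 2 and 3. Assume first that $r<1$.

\emph{The initial direction.} In Step 2, by (\ref{near}), the conditional mean of $g_t^T(\Theta_j-z_t)$ is at least $\|z_t-\Theta_j\|_H^2/2-Cs_0\lambda^2$. That of $\|g_t\|_\infty^2$ is at most $C(1+\|z_t-\Theta_j\|_H^2)$. Let $a_i$ be the mean squared $\ell_2$ error at the start of stage $i$. That error vector has at most $2k$ non-zeros. Thresholding at most doubles the $\ell_2$ distance to the $k$-sparse vector $\Theta_j$. So (\ref{md}) with $z=\Theta_j$ gives
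\[
a_{i+1}\le C\{a_i/(\eta A_3)+2^{-i}+s_0\lambda^2\}\le a_i/4+C(2^{-i}+s_0\lambda^2).
\]
As $a_0\le C$, we get $a_i\le C(2^{-i}+s_0\lambda^2)$. The number $I\ge0$ of completed stages satisfies $2^{-I}\le Ck\lambda^2$. Since $(k+s_0)\lambda^2\le2r$,
\begin{equation}\label{m0}
\mathbf E\|m^0-\Theta_j\|_1^2\le Ck(k+s_0)\lambda^2\le Cr^2/\lambda^2 .
\end{equation}

\emph{The coupled runs.} Put
\[
\mathcal E_t=\|u_t\|_H^2+\E\varphi(D^Tm_t)^2+r\|m_t-\Theta_j\|_H^2 .
\]
In the conditional mean of $(g_t^m)^T(\Theta_j-m_t)-(g_t^u)^Tu_t$, the terms $u_t^THm_t$ cancel. What remains is
\[
\|u_t\|_H^2+\E\{\varphi(D^Tm_t)D^T(m_t-\Theta_j)\}+r\|m_t-\Theta_j\|_H^2+(H\Theta_j-e_j)^T\{u_t+r(m_t-\Theta_j)\}.
\]
We have $\varphi(y)(y-y')\ge\varphi(y)^2$ when $|y'|\le K$. By Assumption~\ref{a3}, (\ref{near}) and $\sqrt{s_0}\lambda\le r$, the display is at least $\mathcal E_t/2-Cr^2$.

The conditional means of $\|g_t^m\|_\infty^2$ and $r^2\|g_t^u\|_\infty^2$ are at most $C(\mathcal E_t+r^2)$, and $\eta_u\le\eta r^2$. Add the two instances of (\ref{md}), with comparators $\Theta_j$ and $0$, and use (\ref{m0}). For small $\eta$ and every $t\le M$,
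\begin{equation}\label{energy}
\frac\eta L\mathbf E\|G_t^m\|_L^2+\frac{\eta_u}L\mathbf E\|G_t^u\|_L^2+\sum_{i\le t}\mathbf E\mathcal E_i\le Cnr^2 .
\end{equation}
If $r=1$, the conditional mean of $-(g_t^u)^Tu_t$ is $\|u_t\|_H^2-u_{tj}\ge\|u_t\|_H^2/2-C$. So (\ref{energy}) holds with $G_t^m=0$ and $\mathcal E_t=\|u_t\|_H^2$, without Assumption~\ref{a3}.

\emph{Consequences.} By (\ref{energy}) and Lemma~\ref{l:md},
\[
\mathbf E\|G_t^u\|_L^2\le Cn^2\epsilon^2,\qquad\mathbf E\|u_t\|_1^2\le Cr^4/\epsilon^2,
\]
and $\mathbf E\|m_t-m^0\|_1^2\le Cr^2/\lambda^2$ if $r<1$. Also $\sum_t\mathbf E\|g_t^u\|_\infty^2\le C\sum_t(1+\mathbf E\mathcal E_t/r)\le Cn$. The martingale inequality in Lemma~\ref{l:md} then gives
\[
\mathbf E\|G_M^u/M-(e_j-H\hat m)\|_\infty^2\le C\lambda^2,
\]
which proves the bound on $H\hat m-e_j$.

Convexity, (\ref{m0}) and (\ref{energy}) give the remaining bounds not involving $\|\cdot\|_*$. They also give $\|\bar m-\Theta_j\|_\Sigma^2=\OP(r)$ when $r<1$. By Lemma~\ref{l:norm} and the choice of $\epsilon$,
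\[
\|\bar u\|_*^2=\OP\{\min(\kappa r^2,r^3/\epsilon)\}=\OP(r^2\vartheta^2).
\]
Finally $\{|D^T(\bar m-\Theta_j)|-2K\}_+\le|\varphi(D^T\bar m)|$. Lemma~\ref{l:norm} with $B=2K$ therefore gives $\|\bar m-\Theta_j\|_*^2=\OP(r^{1/2})$.
\end{proof}

\subsection{Proof of Lemma \ref{l:bias}}

\begin{proof}
Put $\delta=\hat\beta-\beta_0$, so that $\|\delta\|_1\le2R$, and let $\chi=w(\hat\beta,\beta_0)/\omega-1$. Write $D^T\hat m=f_b+f_\circ$, where $f_b=D^T\bar m-\varphi(D^T\bar m)$ satisfies $|f_b|\le K$. By (\ref{secant}),
\begin{equation}\label{decomp}
\delta_j-\hat m^T\Psi(\hat\beta)=(e_j-H\hat m)^T\delta-\langle\chi f_b,D^T\delta\rangle-\langle\chi f_\circ,D^T\delta\rangle .
\end{equation}
The first term is $\OP(s_0\lambda\epsilon)$. By (\ref{wclose}), the second is at most $C(\|\delta\|_\Sigma^2+s_0\lambda^2)$ in absolute value.

Let $\sigma=r+\|f_\circ\|_\omega+\lambda\|f_\circ\|_\infty$. When $r<1$ we have $|\varphi(D^T\bar m)|\le2K\|\bar m-\Theta_j\|_1$ almost surely. In either case Lemma~\ref{l:dir} gives $\sigma=\OP(r)$. If $\hat\beta=\tilde\beta$, then $\|\delta\|_\Sigma\le C\sqrt{s_0}\lambda$, and the third term is at most $CR\|\chi\|_\omega\sigma=\OP(s_0^{3/2}\lambda^2r)$. This proves the second assertion. For the first, condition on parts 1--3.

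\emph{Bounds at the nodes.} Put $x_d=2^{d+2}L$, $\ell_d=\sqrt{x_d/M_d}\asymp2^d\lambda$ and $\epsilon_d=\ell_d\vartheta/(s_0\lambda)\ge\ell_d$. The runs of Step 4 are those of Lemma~\ref{l:reg} with these parameters. We claim that, with probability $1-\mathcal O(1/n)$, every $u_\nu$ of degree $d$ satisfies
\begin{equation}\label{node}
\|u_\nu\|_H\le C_1^d\sigma,\quad\|u_\nu\|_1\le C_1^d\sigma/\epsilon_d,\quad\|\E\{\omega D(f_\nu-D^Tu_\nu)\}\|_\infty\le C_1^d\sigma\epsilon_d .
\end{equation}
Suppose this holds at all smaller degrees, and let the last word of $\nu$ have length $k$. Then $\|f_\nu\|_\omega$ and $\ell_d\|f_\nu\|_\infty$ are at most $C^kC_1^{d-k}\sigma$. For $k<d$ this follows from (\ref{node}) and Lemma~\ref{l:w}, and for $k=d$ from the definition of $\sigma$. The function $f_\nu$ is independent of the triples used at degree $d$. Lemma~\ref{l:reg} thus gives (\ref{node}) if $C_1$ is large. There are at most $(4p)^d$ nodes of degree $d$, and $x_d\ge4(d+1)L$, so the failure probabilities sum to $\mathcal O(1/n)$.

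\emph{The refitted estimator.} We have $\min(\kappa,1/\epsilon_d)\le\min(\kappa,s_0/\vartheta)\le\vartheta^2$. Lemma~\ref{l:norm} and (\ref{node}) give $\|u_\nu\|_*\le CC_1^d\sigma\vartheta$. Apply Lemma~\ref{l:unif} to each $u_\nu$ with $x=x_d$, and to the coordinate vectors with $x=2L$. For large $A_4\ge C_1$, with probability $1-\mathcal O(1/n)$, uniformly on $\cB$,
\[
\|\hat\Psi-\Psi\|_\infty\le C\lambda,\qquad|u_\nu^T(\hat\Psi-\Psi)|\le A_4^{|\nu|}\sigma\vartheta\lambda .
\]
The criterion in (\ref{refit}) is then at most $C\lambda\sigma/r$ at $\beta_0$, and hence at $\hat\beta$. Therefore
\begin{equation}\label{small}
\|\Psi(\hat\beta)\|_\infty\le C\lambda\sigma/r,\qquad|u_\nu^T\Psi(\hat\beta)|\le CA_4^{|\nu|}\sigma\vartheta\lambda .
\end{equation}
By (\ref{secant}), $\|\delta\|_\Sigma^2\le C\delta^T\Psi(\hat\beta)=\OP(s_0\lambda^2)$. This settles the second term of (\ref{decomp}).

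\emph{The recursion.} Let $h=(\hat\beta-\tilde\beta,\beta_0-\tilde\beta)$ and $h^\iota=h_{\iota_1}\cdots h_{\iota_k}$. By (\ref{series}) and Lemma~\ref{l:lasso},
\[
\chi=\sum_\iota h^\iota\phi_\iota+\chi_0,\qquad|\chi_0|\le C\lambda .
\]
The sum of $|h^\iota|$ over words of length $k$ is at most $(2R)^k$. Whenever $u_\nu$ is defined, (\ref{secant}) gives the identity
\[
\langle f_\nu,D^T\delta\rangle=\langle f_\nu-D^Tu_\nu,D^T\delta\rangle+u_\nu^T\Psi(\hat\beta)-\langle\chi_0D^Tu_\nu,D^T\delta\rangle-\sum_\iota h^\iota\langle f_{(\nu,\iota)},D^T\delta\rangle .
\]
Let $B_d$ be the maximum of $|\langle f_\nu,D^T\delta\rangle|$ over the nodes of degree $d$ for which $f_\nu$ is defined. If $2^d\lambda\le1$, then (\ref{node}), (\ref{small}) and $R\epsilon_d\le C2^d\vartheta\lambda$ yield
\begin{equation}\label{rec}
B_d\le C(2A_4)^d\sigma\vartheta\lambda+\sum_{k\ge1}(2R)^kB_{d+k}.
\end{equation}
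For every $d$ we have $\|f_\nu\|_\omega\le C_1^d\sigma$, so $B_d\le CA_4^d\sigma$. Hence (\ref{rec}) also holds when $2^d\lambda>1$, and $B=\sup_dB_d/(2A_4)^d$ is finite. As $R\to0$, we have $\sum_k(4A_4R)^k\le1/2$ for large $n$. Then (\ref{rec}) gives $B\le C\sigma\vartheta\lambda$. Consequently
\[
|\langle\chi f_\circ,D^T\delta\rangle|\le\sum_{k\ge1}(2R)^kB_k+C\lambda\sigma R\le CR\sigma\vartheta\lambda=\OP(s_0\lambda^2r\vartheta).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:score}}

\begin{proof}
Let $\hat F$ and $\hat\mu_k$ be the empirical versions of $F$ and $\mu_k(\cdot\,;\beta)$. Put $U(t)=m^T\{\hat\mu_1(t)-\hat\mu_0(t)\bar x(t;\beta)\}$, which has mean zero. Direct calculation gives
\[
m^T\Big\{\dot l(\beta)+\frac1N\sum_iv_i(\beta)\Big\}=\int U\Big(\frac1{\hat\mu_0}-\frac1{\mu_0}\Big)d\hat F+\int\frac U{\mu_0}\,d(\hat F-F).
\]
By the maximal inequality in the proof of Lemma~\ref{l:lasso}, $\sup_t|U|=\OP(\|m\|_1/\sqrt n)$ and $\sup_t|\hat\mu_0-\mu_0|=\OP(n^{-1/2})$. The first integral is thus $\OP(\|m\|_1/n)$. The second is a $V$-statistic whose kernel is bounded by $C\|m\|_1$ and has mean zero in each argument. Its second moment is at most $C\|m\|_1^2/n^2$.

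Next, $\max_i|m^T\{\hat v_i(\beta)-v_i(\beta)\}|=\OP(\|m\|_1/\sqrt n)$. The preceding uniform bounds handle the replacement of $\hat\mu_k$ by $\mu_k$. To replace $\hat F$ by $F$, integrate by parts. The integrand has supremum and total variation at most $C\|m\|_1$, and $\sup_t|\hat F-F|=\OP(n^{-1/2})$.

Finally put $\delta=\beta-\beta_0$. Moving from $\beta_0$ to $\beta$ multiplies $e^{\X^T\beta}/\mu_0(t;\beta)$ by $1+\mathcal O(\|\delta\|_1)$. So $m^T\bar x(t;\beta)$ changes by at most $C\|\delta\|_1\E_t|m^T\X^c|$. Cauchy--Schwarz gives
\[
\E[m^T\{v(\beta)-v(\beta_0)\}]^2\le C\|\delta\|_1^2\|m\|_\Sigma^2 .
\]
Since $\E v(\beta)=-\Psi(\beta)$, Chebyshev's and Markov's inequalities finish the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:normal} and \ref{t:rate} and Corollary \ref{c:dense}}

\begin{proof}
If $r<1$, then $\|\Theta_j\|_1\le C\sqrt{s_j+1}\le C/\lambda$, and $|\Theta_j^Tv(\beta_0)|\le C$ by Assumption~\ref{a3}. For every $r$, Lemma~\ref{l:dir} therefore gives
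\[
\|\hat m\|_1=\OP(1/\lambda)=o_P(\sqrt n),\qquad\|\hat m\|_\Sigma=\OP(1),\qquad\|\hat m\|_*=\OP(1+r\vartheta).
\]
Apply Lemma~\ref{l:score} conditionally on the first half. With Lemma~\ref{l:bias} and $N=n/2$, this yields
\begin{align}
\hat b_j^{(1)}-\beta_{0j}&=\frac1N\sum_i\hat m^Tv_i(\beta_0)+\OP(s_0\lambda\epsilon+s_0\lambda^2r\vartheta)+o_P(n^{-1/2}),\label{final}\\
\hat\sigma_j^{(1)}&=\Big[\frac1N\sum_i\{\hat m^Tv_i(\beta_0)\}^2\Big]^{1/2}+o_P(1).\label{finalvar}
\end{align}
If $\epsilon>\lambda$, then $s_0\lambda=\vartheta^3/\sqrt n$, so $s_0\lambda\epsilon=r\vartheta/\sqrt n$. Under (\ref{standing}), the $\OP$ term in (\ref{final}) is thus $\OP(s_0L/n+r\vartheta/\sqrt n)$. Moreover
\[
r\vartheta\le\rho\vartheta+(s_0L)^{5/6}n^{-1/2}=\rho\vartheta+\mathcal O(n^{-1/12}).
\]
The leading term in (\ref{final}) has conditional mean zero and variance at most $\|\hat m\|_*^2/N$. The same holds with the halves exchanged. This proves Theorem~\ref{t:rate}.

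Under the conditions of Theorem~\ref{t:normal}, $r\vartheta\to0$. Hence the remainders are negligible and $\|\hat m-\Theta_j\|_*=o_P(1)$. We may replace $\hat m$ by $\Theta_j$ in (\ref{final}) and (\ref{finalvar}). Average over the two halves, and apply the law of large numbers and the central limit theorem to the bounded variables $\Theta_j^Tv_i(\beta_0)$. Without Step 4 the additional remainder is $\OP(s_0\lambda^2\cdot r\sqrt{s_0})$. It is negligible when $\rho\sqrt{s_0}=\mathcal O(1)$, because $r\sqrt{s_0}\le\rho\sqrt{s_0}+s_0\lambda$.

In Corollary~\ref{c:dense}, we have $\vartheta^2=\kappa$ and $\epsilon=\lambda$ for large $n$. So the remainder in (\ref{final}) is $o_P(n^{-1/2})$. Since $(H\hat m)_j=1+o_P(1)$ and $(H\hat m)_j\le C\|\hat m\|_H$, we have $\hat m^TV\hat m\ge c$ with probability tending to one. Also $\hat m^TV\hat m=\OP(1)$, and $|\hat m^Tv(\beta_0)|\le C\|\hat m\|_1=o_P(\sqrt n)$. Conditionally on the first half, Lindeberg's theorem applies to (\ref{final}). Chebyshev's inequality in (\ref{finalvar}) gives $(\hat\sigma_j^{(1)})^2/\hat m^TV\hat m\to1$ in probability.
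\end{proof}

\subsection{Proofs of Theorem \ref{t:lower} and Corollary \ref{c:iff}}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Take $j=1$ and $\tau=2$. Symbols introduced in this proof are local to it. Here $C,c$ are absolute constants, and $c_0$ is a small constant depending on $\gamma$.

For each of the three terms in the bound, we construct two priors on $\cP$. Under one $\beta_{01}=0$, and under the other $\beta_{01}$ is a fixed number $\beta_1$ of the required order. If the two mixture laws of the sample are within $1/3$ in total variation, then every estimator errs by $|\beta_1|/2$ with probability at least $1/3$ under some law in $\cP$.

\medskip\noindent\emph{A mixture bound.} Let $P_*$ be a law for $(O,\xi,\zeta)$ under which $\xi$ and $\zeta$ are vectors of independent symmetric signs, independent of $O$ and of each other. Each has length at least $p/3$. Let $S,S'$ be independent uniform subsets of their indices, of sizes $k,k'\le\max\{s_0,\min(s_j,n)\}$. Consider densities $f(O,\xi_S,\zeta_{S'})$ relative to $P_*$, with $f$ symmetric within each block and $\E_*(f\mid O)=1$. Put $f_1=\E_*(f\mid O,\zeta)$, and suppose
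\begin{equation}\label{mix}
\E_*(f-f_1)^2\le Ckc_0^2\lambda^2,\qquad\E_*(f_1-1)^2\le Ck'c_0^2\lambda^2 .
\end{equation}
We claim that the mixture of the $n$-fold product laws is within $o(1)$ of $P_*^n$ in total variation.

Take two independent draws of $(S,S')$, with densities $f,f'$ and overlaps $J,J'$. Expand the densities in products of signs. Among the subsets of $S$ of any given positive size, a fraction at most $J/k$ lies in the overlap, and likewise for $S'$. By orthogonality and symmetry, $0\le\E_*(ff')\le1+Cc_0^2\lambda^2(J+J')$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial. The $\chi^2$ divergence of the mixture therefore satisfies
\[
1+\chi^2\le\E e^{Cc_0^2L(J+J')}\le\exp\{3(k^2+k'^2)(np)^{Cc_0^2}/p\}.
\]
The condition on $p$ implies $p/\max(k,k')^2\ge(np)^{\gamma/(3+\gamma)}$. The claim follows for small $c_0$.

\medskip\noindent\emph{The terms $n^{-1/2}$ and $s_0L/n$.} Let $Q^0$ be the law of $\X=(X_1,1(X_1=1)\xi)$, where $X_1$ and the entries of $\xi$ are independent symmetric signs. For $\beta$ with $|\X^T\beta|\le1$, let $\X$ have density $f_Q\propto e^{-\X^T\beta}$ relative to $Q^0$. Put $\pi=1/(20f_Q)<1$. Given $\X$, take independent failure and censoring times with constant hazards $\pi$ and $1-\pi$, and stop follow-up at time $2$.

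The working model is correct with parameter $\beta$, so $V=\Sigma$. The time $Y$ is independent of $\X$, and $Q_t=Q^0$ for all $t$. Hence $\Sigma$ is a fixed positive multiple of $\operatorname{diag}(1,1/2,\dots,1/2)$. The law is thus in $\cP$ whenever $\|\beta\|_0\le s_0$. The laws for $\beta=0$ and $\beta=c_0n^{-1/2}e_1$ have likelihood ratio $1+\mathcal O(c_0n^{-1/2})$ uniformly. This gives the term $n^{-1/2}$.

Now let $k=s_0-1$, $a=c_0\lambda$ and $\beta=(\beta_1,a1_S)$, where $\beta_1=(k/2)\log\cosh a\asymp c_0^2s_0L/n$. Then $f_Q=\prod_{l\in S}(1-\xi_l\tanh a)$ if $X_1=1$, and $f_Q=1$ otherwise. The law of $O=(Y,\Delta,X_1)$ is the same as for $\beta=0$. Given $O$, the density of $\xi$ is $1$ for a failure, $f_Q$ if $Y=2$, and $(20f_Q-1)/19$ otherwise. So (\ref{mix}) holds with no $\zeta$ block, which gives the term $s_0L/n$.

\medskip\noindent\emph{The term $\rho\vartheta/\sqrt n$: construction.} Put $\alpha=C_0/\vartheta^2$, with $C_0$ a large absolute constant. We may assume that $s_j\ge1$ and that $\alpha$ is below a small absolute constant. Otherwise the term is $\mathcal O(n^{-1/2})$. Let $k=s_0-1$ and $k'=\min(s_j,\lfloor\lambda^{-2}\rfloor)$, so that $k'\lambda^2\asymp\rho$. The two priors correspond to
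\[
a=0\qquad\text{and}\qquad a=c_0k^{-1}(n\alpha^3)^{-1/2}.
\]
Both take $S,S'$ uniform. Since $\vartheta^3\le s_0\sqrt L$, we have $a\le2c_0\lambda$ and $ka\le c_0$.

Let $W=c_0\lambda\sum_{l\in S'}\zeta_l$. Let $q$ be the density of $\zeta$, relative to uniform signs, after conditioning on $|W|\le1$. Write $\sigma_W^2$ for the second moment of $W$ under $q$. Under uniform signs, $\E W^2=k'c_0^2\lambda^2\le c_0^2$ and $\E W^4\le3(\E W^2)^2$. Consequently
\begin{equation}\label{trunc}
k'c_0^2\lambda^2/2\le\sigma_W^2\le k'c_0^2\lambda^2,\qquad\E_*(q-1)^2\le Ck'c_0^2\lambda^2 .
\end{equation}
The covariates form three blocks: $X_1$, and two blocks of nearly equal length. Set
\[
\varrho=\sigma_W^2/100,\qquad b=\alpha ka,\qquad\tanh\beta_1=-\varrho\tanh b,\qquad\beta=(\beta_1,a1_S,0).
\]
The population has two groups.

The \emph{early group} has probability $\alpha$. Its members all fail, at a time uniform on $(0,1)$. Their covariates are $\X=(0,U\mathbf 1,0)$, where $U$ is an independent sign with mean $\theta$.

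In the \emph{main group}, $\X=(X_1,\xi+\alpha U\mathbf 1,\zeta)$. The signs $(X_1,U)$ have probabilities $(1+\varrho xu)/4$. The vector $\xi$ is uniform and independent of the rest. Given $(X_1,U)$, the vector $\zeta$ has density $f_Q=q(1+hW)$, where $h=h(X_1,U)$ satisfies $|h|\le1/2$. No member leaves before time $1$. On $(1,2)$, failure and censoring are conditionally independent with hazards $\pi$ and $1-\pi$, where
\[
\pi=\frac{\prod_{l\in S}(1+a'\xi_l)}{20(1+hW)} .
\]
We choose $h$, $\theta$ and $a'\in[0,2a]$ below. For small $c_0$ we then have $0<\pi<1$.

Let $\E_\beta$ denote expectation under the main-group covariate law tilted by $e^{\X^T\beta}$. The tilt multiplies the law of $(X_1,U)$ by $e^{\beta_1X_1+bU}$. It leaves the conditional law of $\zeta$ unchanged. It keeps $\xi$ independent of the rest, with independent entries of mean $\tanh a$ on $S$ and zero elsewhere. Direct calculation gives $\E_\beta X_1=0$ and
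\[
b_0:=\E_\beta U=\frac{(1-\varrho^2)\tanh b}{1-\varrho^2\tanh^2b}\in[0,b],\qquad
b_1:=\E_\beta(X_1U)=\frac{\varrho(1-\tanh^2b)}{1-\varrho^2\tanh^2b}\in[0,\varrho].
\]
Define
\[
h=\frac{X_1}4+b_1\Big(\frac4{\sigma_W^2}-\frac14\Big)\frac{U-b_0-b_1X_1}{1-b_0^2-b_1^2}.
\]
Then $|h|\le1/2$, $\E_\beta h=0$, $\E_\beta(hX_1)=1/4$ and $\E_\beta(hU)=4b_1/\sigma_W^2$. Given $(X_1,U)$, the variable $W$ has mean $\sigma_W^2h$ and second moment $\sigma_W^2$. Hence $\E_\beta W=0$, and $g=X_1-W/4$ satisfies
\begin{equation}\label{orth}
\E_\beta g=\E_\beta(gW)=\E_\beta(gU)=0 .
\end{equation}

\medskip\noindent\emph{The pseudo-true parameter.} Let $y_t\le C\alpha$ be the tilted share of the early group in the risk set at time $t$, and put $\bar y=\int_0^1y_t\,dt$. Main-group failures have probability $F_2=(1-\alpha)(1-e^{-1})/20$. Put $F_*=F_2+\alpha(1-\bar y)$.

Among main-group failures, $(X_1,U)$ has its original law, $\zeta$ has density $q$, and $\xi$ has mean $a'1_S$. In the first and third blocks, the mean over failures and all risk-set means therefore vanish. In the second block, $\Psi(\beta)=0$ holds if
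\begin{equation}\label{theta}
\theta=F_*b_0+\bar y\,\frac{\theta+\tanh(ka)}{1+\theta\tanh(ka)},\qquad F_2a'=F_*\tanh a .
\end{equation}
The right side of the first equation does not involve $a'$. It is continuous in $\theta\in[0,1]$ and lies between $0$ and $\theta/2+Cb$. So there is a solution with $0\le\theta\le2Cb$. The second equation then defines $a'\in[0,2a]$, since $F_*\le2F_2$. Thus $\beta_0=\beta$, and $\|\beta_0\|_0\le s_0$.

\medskip\noindent\emph{Membership in $\cP$.} The covariates and $\X^T\beta$ are bounded, and $P(Y\ge2)=(1-\alpha)/e$. Under $q$, the covariance matrix of $\zeta$ has eigenvalues at least $1/2$, by exchangeability and (\ref{trunc}). Under $\E_\beta$, the vector $(X_1,U,\zeta)$ has density at least $c$ relative to the product of two symmetric signs and $q$. Let $m_+$ be the sum of the entries of $m$ in the second block. Using only the times in $(1,2)$, we get
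\begin{equation}\label{eig}
\|m\|_\Sigma^2\ge c(\|m\|_2^2+\alpha^2m_+^2).
\end{equation}

Next, $g=\X^Tm_*$ with $m_*=(1,0,-c_0\lambda1_{S'}/4)$, and $\X^Tm_*=0$ in the early group. By (\ref{orth}), exchangeability and independence, $\X^Tm_*$ has mean zero under every $Q_t$ and is uncorrelated with $X_l$ for every $l\ne1$. Therefore $\Theta_1=m_*/\|m_*\|_\Sigma^2$. This vector has $k'\le s_j$ off-diagonal non-zeros, and $|\X^T\Theta_1|\le C$ because $|g|\le5/4$.

It remains to bound $V$, which we do through the quantity $S(m)$ of Lemma~\ref{l:norm}. The law of main-group failures has bounded density relative to the tilted law, so they contribute at most $C\|m\|_\Sigma^2$ to it. For early failures, $|m^T\X|=|m_+|$ and $|m^T\bar x(t;\beta)|\le|m_+|+\|m\|_2$. They contribute at most $C\alpha(m_+^2+\|m\|_2^2)$. By (\ref{eig}), $V\preceq(C/\alpha)\Sigma\preceq\kappa\Sigma$ once $C_0\ge C$.

\medskip\noindent\emph{Closeness of the mixtures.} Let $O$ consist of the group label and $(Y,\Delta,X_1,U)$. In the early group, add unused uniform vectors $\xi,\zeta$. The observation is then a function of $(O,\xi,\zeta)$, and this function is the same under both priors.

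Given $O$, the density of $(\xi,\zeta)$ is $1$ in the early group. In the main group it is $f_E=q\prod_{l\in S}(1+a'\xi_l)$ for a failure, $f_Q$ if $Y=2$, and $(20f_Q-f_E)/19$ otherwise. By (\ref{trunc}) and $a'\le4c_0\lambda$, condition (\ref{mix}) holds under both priors. Each mixture is thus within $o(1)$ of its own reference law $P_*^n$.

The two reference laws differ only in the mean of $U$ in the early group. This mean is $0$ under the first prior and $\theta$ under the second. Their $\chi^2$ divergence per observation is
\[
\alpha\theta^2\le C\alpha^3(ka)^2=Cc_0^2/n .
\]
For small $c_0$ and large $n$, the two mixtures are therefore within $1/3$ in total variation. Under the second prior,
\[
|\beta_1|\ge\varrho b/2\ge c\,c_0^3\rho(n\alpha)^{-1/2}=c\,c_0^3C_0^{-1/2}\rho\vartheta/\sqrt n .
\]
This gives the remaining term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
Here $L\asymp\log p$ and $\vartheta\to\infty$, so the second condition is equivalent to $\rho\vartheta=\mathcal O(1)$. Sufficiency follows from Theorem~\ref{t:rate}. For necessity, apply Theorem~\ref{t:lower} to the subclass with sparsity $\min(s_0,\lfloor\sqrt{n/L}\rfloor)$. A root-$n$ rate forces $\min(s_0L/\sqrt n,\sqrt L)=\mathcal O(1)$, and hence $s_0L=\mathcal O(\sqrt n)$. Then $s_0\le\sqrt{n/L}$ for large $n$, and Theorem~\ref{t:lower} forces $\rho\vartheta=\mathcal O(1)$.
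\end{proof}

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

B\"uhlmann, P. and van de Geer, S. (2015). High-dimensional inference in misspecified linear models. \emph{Electron. J. Statist.} 9, 1449--1473.

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45, 615--646.

Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical estimation when $p$ is much larger than $n$. \emph{Ann. Statist.} 35, 2313--2351.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

Chernozhukov, V., Newey, W., Singh, R. and Syrgkanis, V. (2021). Adversarial estimation of Riesz representers. arXiv:2101.00009.

Cox, D. R. (1972). Regression models and life-tables. \emph{J. R. Statist. Soc. B} 34, 187--220.

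D\"umbgen, L., van de Geer, S., Veraar, M. and Wellner, J. (2010). Nemirovski's inequalities revisited. \emph{Amer. Math. Monthly} 117, 138--160.

Fan, Y., Gao, L., Li, D. and Lv, J. (2026). HSCI: Neyman-orthogonal causal inference under high-dimensional proportional hazards. arXiv:2606.14132.

Fang, E. X., Ning, Y. and Liu, H. (2017). Testing and confidence intervals for high dimensional proportional hazards models. \emph{J. R. Statist. Soc. B} 79, 1415--1437.

Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.

Huang, J., Sun, T., Ying, Z., Yu, Y. and Zhang, C.-H. (2013). Oracle inequalities for the lasso in the Cox model. \emph{Ann. Statist.} 41, 1142--1165.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} 15, 2869--2909.

Juditsky, A., Kulunchakov, A. and Tsyntseus, H. (2020). Sparse recovery by reduced variance stochastic approximation. arXiv:2006.06365.

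Kong, S. and Nan, B. (2014). Non-asymptotic oracle inequalities for the high-dimensional Cox regression via lasso. \emph{Statist. Sinica} 24, 25--42.

Kong, S., Yu, Z., Zhang, X. and Cheng, G. (2018). High dimensional robust inference for Cox regression models. arXiv:1811.00535.

Liang, L. and Tan, Z. (2025). Debiased prediction inference with non-sparse loadings in misspecified high-dimensional regression models. arXiv:2507.10944.

Lin, D. Y. and Wei, L. J. (1989). The robust inference for the Cox proportional hazards model. \emph{J. Amer. Statist. Assoc.} 84, 1074--1078.

Nemirovski, A. and Yudin, D. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} 42, 1166--1202.

Xia, L., Nan, B. and Li, Y. (2023). Statistical inference for Cox proportional hazards models with a diverging number of covariates. \emph{Scand. J. Statist.} 50, 550--571.

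Yu, Y., Bradic, J. and Samworth, R. J. (2021). Confidence intervals for high-dimensional Cox models. \emph{Statist. Sinica} 31, 243--267.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Statist. Soc. B} 76, 217--242.

\endgroup
\end{document}
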